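\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ac}{\overline{ac}\,}

\begin{document}

\title[A short proof of the closedness theorem]{A short proof of the closedness theorem\\ over Henselian valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nowak's closedness theorem: over a Henselian valued field of equicharacteristic zero and of arbitrary rank, projections along the valuation ring send closed definable sets to closed sets. Apart from textbook facts, the proof uses only Pas's elimination of valued field quantifiers, applied once, to a formula with one free valued field variable. It needs no cell decomposition, no analysis of definable functions and no quantifier elimination for ordered abelian groups. It also shows exactly which augmentations of the language of the value group preserve the theorem.
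\end{abstract}

\maketitle

\section{Introduction}

We fix a Henselian valued field $(K,v)$ of equicharacteristic zero, and write $R$, $\Gamma$ and $\Bbbk$ for its valuation ring, value group and residue field. No assumption is made on $\Gamma$. The topology on $K^n$ is the one in which the balls
$$ U_\gamma(a) := \{x\in K^n:\ v(x_i-a_i)>\gamma,\ i=1,\ldots,n\}, \quad \gamma\in\Gamma, $$
form a basis of neighborhoods of $a$.

Let $\mathcal L$ be the Denef--Pas language. It has the sorts $K$, $\Gamma\cup\{\infty\}$ and $\Bbbk$, linked by $v$ and by an angular component map $\ac$. The latter is a homomorphism $K^\times\to\Bbbk^\times$ that agrees with the residue map on $R^\times$, extended by $\ac 0=0$. The sort $K$ carries its ring structure, $\Gamma$ its ordered group structure (but see Remark~\ref{rem-gamma}), and $\Bbbk$ an arbitrary expansion of its ring structure. ``Definable'' always allows parameters, and refers to $\mathcal L$ unless we say otherwise.

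Our purpose is to give a simple proof of the following theorem of Nowak \cite[Theorem~1.1]{N2}.

\begin{theorem}\label{main}
Let $D\subset K^n$ be a definable set and $\pi: D\times R^m\to D$ the projection. For every definable set $B$ that is closed in $D\times R^m$, the set $\pi(B)$ is closed in $D$.
\end{theorem}

\begin{remark}\label{rem-ac}
As observed in \cite{N2}, the theorem carries over to fields with no angular component map, for sets defined without that symbol. Indeed, for given $B$ and $D$ the assertion is first order, so $K$ may be taken $\aleph_1$-saturated. Lemma~\ref{split} then gives a retraction $K^\times\to R^\times$, whose composite with the residue map is an angular component map.
\end{remark}

\begin{remark}\label{rem-gamma}
The opening conventions of \cite{N2} allow extra symbols on $\Gamma$, while the proof there deals with the sets definable in the ordered group. Some restriction is necessary: Nowak later pointed out that extra predicates on the auxiliary sorts can make the theorem false \cite[Section~4]{N3}. We show in Section~6 that our proof covers every augmentation of $\Gamma$ for which the theorem is true.
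\end{remark}

Theorem~\ref{main} was proved for valuations of rank one in \cite{N1}. The general proof in \cite{N2} passes through the Artin--Mazur and Newton--Puiseux theorems, a theorem on limits of definable functions, fiber shrinking, cell decomposition, and the relative quantifier elimination for ordered abelian groups of Cluckers--Halupczok \cite{CH}. In \cite{N3}, Nowak corrected and shortened the fiber shrinking step and extended the theorem to a class of Hensel minimal structures. That proof still uses limits, cell decomposition and \cite{CH}.

The closest work to ours is that of Acosta L\'opez \cite{AL}, who recast the theorem as a compactness property of descending families indexed by $\Gamma$. In the field, his argument uses a tree of balls, K\"onig's lemma and definable spherical completeness. In the value group, it uses both the quantifier elimination and the piecewise linearity theorem of \cite{CH}, together with a cell decomposition for colored linear orders. Both \cite{N3} and \cite{AL} allow richer languages on the sort $K$, which we do not consider.

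We keep two intermediate statements from these papers. Proposition~\ref{compact} is the compactness property \cite[Proposition~4.3]{AL}. Proposition~\ref{group}, which says that bounded descending definable families in $\Gamma^k$ stabilize, is for $k=1$ in \cite[Lemma~4.1]{N3} and \cite[Proposition~3.6]{AL}. Our contribution is a short proof of each, based on the following two observations.

First, a definable family of subsets of $K$ indexed by $\Gamma$ is described by finitely many polynomials in one variable which \emph{do not depend on the index}. For a descending family of closed sets, either a root of one of them lies in every member, or their valuations are eventually bounded and the question moves to $\Gamma$. Second, a suitable elementary extension of $\Gamma$ is a lexicographic sum $A\oplus\Delta$ with $\Gamma\subset\Delta$. Since the two summands do not interact, a bounded family has only finitely many distinct members with index in the cofinal subgroup $A$.

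Sections~2 and~3 record standard consequences of Hensel's lemma and of Pas's theorem. These two results and the existence of saturated elementary extensions are all that we quote. Section~4 treats ordered abelian groups, and Section~5 completes the proof. The version of the theorem that is applied to blow-ups in \cite{N2} follows at once.

\begin{corollary}
For every definable $D\subset K^n$, the projection $D\times\mathbb P^m(K)\to D$ sends closed definable sets to closed sets.
\end{corollary}

\begin{proof}
The images of $R^m$ under the $m+1$ standard charts cover $\mathbb P^m(K)$. Pull the given set back to $D\times R^m$ by each chart and apply Theorem~\ref{main}.
\end{proof}

\section{A consequence of Hensel's lemma}

We use Hensel's lemma in the following form \cite[Theorem~4.1.3]{EP}: if $f\in R[T]$ and $y\in R$ satisfy $v(f(y))>2v(f'(y))$, then $f$ has a root $c\in R$ with $v(y-c)>v(f'(y))$. Taylor expansion at $y$ gives $f(y)=(y-c)(f'(y)+(y-c)e)$ with $e\in R$, so that
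\begin{equation}\label{newton}
v(y-c)=v(f(y))-v(f'(y)).
\end{equation}
The next lemma is well known. It says that a polynomial is small only near its roots.

\begin{lemma}\label{roots}
Let $f\in K[T]$ be a non-zero polynomial with no root in a closed set $Y\subset R$. Then there is a $\delta\in\Gamma$ such that $v(f(y))\le\delta$ for all $y\in Y$.
\end{lemma}

\begin{proof}
The conclusion is preserved by products and by non-zero constant factors, so we may assume that $f$ is irreducible over $K$ and lies in $R[T]$. As the characteristic is zero, $f$ and $f'$ are coprime. Hence
$$ pf+qf'=d \quad\text{for some } p,q\in R[T],\ d\in R\setminus\{0\}. $$
The roots of $f$ in $K$ are finite in number and lie outside the closed set $Y$. So there is a $\rho\in\Gamma$, $\rho\ge v(d)$, such that $v(y-c)\le\rho$ for every such root $c$ and every $y\in Y$.

Put $\delta:=\rho+v(d)$, and suppose that $v(f(y))>\delta$ for some $y\in Y$. Then $v(f(y))>2v(d)\ge v(d)$, and the displayed identity forces $v(f'(y))\le v(d)$. Thus Hensel's lemma applies. By \eqref{newton}, it yields a root $c$ with $v(y-c)>\rho$, a contradiction.
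\end{proof}

\section{Definable families in one variable}

For two structures $M$ and $N$, let $(M;N)$ be the two-sorted structure they form, with no symbol linking the sorts. We shall use twice the simplest case of the Feferman--Vaught theorem \cite{FV} (see also \cite[Lemma~4.2]{AL}).

\begin{lemma}\label{rect}
Every subset of $M^p\times N^q$ definable in $(M;N)$ is a finite union of rectangles $P\times Q$, with $P$ definable in $M$ and $Q$ definable in $N$.
\end{lemma}

\begin{proof}
Atomic formulas define rectangles. Finite unions of rectangles are preserved by Boolean operations and by coordinate projections.
\end{proof}

The one substantial result that we quote is \cite[Theorem~4.1]{Pas}.

\begin{theorem}[Pas]\label{pas}
In a Henselian valued field of equicharacteristic zero with an angular component map, every $\mathcal L$-formula is equivalent to one without quantifiers over the valued field sort.
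\end{theorem}

We apply $v$ and $\ac$ to tuples coordinatewise. An equation $g(x)=0$ can be written as $v(g(x))=\infty$. Therefore a formula without $K$-quantifiers has the form $\theta(\eta,v(f(x)),\ac f(x))$, where $f$ is a tuple of polynomials, $\eta$ is a tuple of auxiliary variables and $\theta$ is a formula of $(\Gamma\cup\{\infty\};\Bbbk)$.

As is well known, Theorem~\ref{pas} is unaffected by extra symbols on $\Gamma$ or on $\Bbbk$. Indeed, $\exists z\ \theta(\eta,v(f(x,z)),\ac f(x,z))$ is equivalent to
$$ \exists u\,\exists\xi\ \big[\,\theta(\eta,u,\xi)\ \wedge\ \exists z\,\big(v(f(x,z))=u\ \wedge\ \ac f(x,z)=\xi\big)\big], $$
where no extra symbol occurs in the scope of $\exists z$.

A family $(X_\gamma)_{\gamma\in\Gamma}$ is \emph{definable} if the set $\{(\gamma,y): y\in X_\gamma\}$ is definable. It is \emph{descending} if $X_{\gamma'}\subset X_\gamma$ whenever $\gamma'\ge\gamma$. It \emph{stabilizes} if there is a $\gamma_0$ such that $X_\gamma=X_{\gamma_0}$ for all $\gamma\ge\gamma_0$.

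\begin{corollary}\label{form}
Let $(X_\gamma)_{\gamma\in\Gamma}$ be a definable family of subsets of $K$. Then there is a tuple $f=(f_1,\ldots,f_k)$ of non-zero polynomials in $R[T]$ such that, for all $\gamma\in\Gamma$,
\begin{equation}\label{normal}
X_\gamma=\bigcup_{j=1}^s\ \{y\in K:\ v(f(y))\in P_{j,\gamma},\ \ \ac f(y)\in Q_j\}.
\end{equation}
Here the families $P_{j,\gamma}\subset(\Gamma\cup\{\infty\})^k$ are definable in the value group sort alone, and $Q_j\subset\Bbbk^k$.
\end{corollary}

\begin{proof}
By Theorem~\ref{pas}, the condition $y\in X_\gamma$ can be written in the form $\theta(\gamma,v(f(y)),\ac f(y))$ with $f_i\in K[T]$. Adjusting $\theta$, we can discard the zero polynomials and multiply the others by non-zero constants so that they lie in $R[T]$. Now apply Lemma~\ref{rect} to $\theta$.
\end{proof}

\section{Descending families in ordered abelian groups}

Splitting an exact sequence in a saturated model is a classical device. It produces cross sections of valuations \cite[Chap.~II]{Ch}, and it is used for general pure exact sequences in \cite[Section~4]{ACGZ}. For completeness we include the standard argument.

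\begin{lemma}\label{split}
Let $\Delta$ be a subgroup of an abelian group $G$. If $G/\Delta$ is torsion-free and the group $\Delta$ is $\aleph_1$-saturated, then $\Delta$ is a direct summand of $G$.
\end{lemma}

\begin{proof}
By Zorn's lemma there is a maximal pair $(H,r)$ such that $H\supset\Delta$ is a subgroup of $G$, $G/H$ is torsion-free, and $r:H\to\Delta$ is a homomorphism that is the identity on $\Delta$. It suffices to show that $H=G$.

Suppose that $g\in G\setminus H$, and let $H'$ consist of the elements of $G$ having a positive multiple in $H+\mathbb Zg$. Then $G/H'$ is torsion-free. Moreover $H'/H$ embeds in $\mathbb Q$, so $H'$ is generated over $H$ by a sequence $g_1,g_2,\ldots$ An assignment $g_i\mapsto z_i\in\Delta$ extends $r$ to $H'$ exactly when
$$ \sum n_iz_i=r\Big(\sum n_ig_i\Big) $$
for each finite integer combination $\sum n_ig_i$ that lies in $H$. This countable system is finitely solvable in $\Delta$. Indeed, for $H_l:=H+\mathbb Zg_1+\cdots+\mathbb Zg_l$, the group $H_l/H$ is finitely generated and torsion-free, hence free, and so $r$ extends to $H_l$. By saturation the whole system is solvable, contrary to maximality.
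\end{proof}

\begin{proposition}\label{group}
Let $\Gamma$ be an ordered abelian group and $\delta\in\Gamma$. Every descending family $(P_\gamma)_{\gamma\in\Gamma}$ of subsets of $[0,\delta]^k$ that is definable in $(\Gamma,+,<)$ stabilizes.
\end{proposition}

\begin{proof}
We may assume that $\Gamma\ne0$. The hypotheses and the conclusion are first order, so it is enough to treat the family defined by the same formula in some elementary extension $G$ of $\Gamma$.

Take an elementary extension $\Gamma_1$ of $\Gamma$ with an element above all of $\Gamma$, and let $\Delta_1$ be the convex hull of $\Gamma$ in $\Gamma_1$. Let $(G,\Delta)$ be an $\aleph_1$-saturated elementary extension of the pair $(\Gamma_1,\Delta_1)$. Then $\Delta$ is a proper convex subgroup of $G$, it contains $\delta$, and it is $\aleph_1$-saturated. By convexity, $G/\Delta$ is torsion-free. Lemma~\ref{split} gives
$$ G=A\oplus\Delta \quad\text{with } A\ne0. $$
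Again by convexity, the order is lexicographic: for $a\in A$ and $d\in\Delta$, we have $a+d>0$ if and only if $a>0$, or $a=0$ and $d>0$. In particular, $A$ is cofinal in $G$.

Thus the addition and the order of $G=A\times\Delta$ are definable in the structure $(A;\Delta)$ formed by the two ordered groups. Hence so is the set
$$ \{(a,u)\in A\times\Delta^k:\ u\in P_a\}. $$
By Lemma~\ref{rect} it is a finite union of rectangles, so it has only finitely many distinct fibers over $A$. These fibers are the sets $P_a$ themselves, because $P_a\subset[0,\delta]^k\subset\Delta^k$. They form a finite chain; let $P_{a_0}$ be the smallest. Given $\gamma\in G$ with $\gamma\ge a_0$, choose $a\in A$ with $a\ge\gamma$. Then
$$ P_{a_0}\subset P_a\subset P_\gamma\subset P_{a_0}, $$
so the family stabilizes.
\end{proof}

\section{Proof of the closedness theorem}

\begin{proposition}\label{compact}
Every definable descending family $(X_\gamma)_{\gamma\in\Gamma}$ of non-empty closed subsets of $R$ has a common point.
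\end{proposition}

\begin{proof}
Write the family in the form \eqref{normal}. If a root of $f_1\cdots f_k$ lies in every $X_\gamma$, we are done. Otherwise, as there are finitely many roots and the family is descending, some $X_\beta$ contains none of them. By Lemma~\ref{roots}, there is a $\delta\in\Gamma$ such that
$$ v(f(y))\in[0,\delta]^k \quad\text{for all } y\in X_\beta. $$
The families
$$ P'_{j,\gamma}:=[0,\delta]^k\cap\bigcup_{\gamma'\ge\gamma}P_{j,\gamma'}, \qquad j=1,\ldots,s, $$
are descending and definable in $\Gamma$. By Proposition~\ref{group}, they stabilize. For $\gamma\ge\beta$ we have
$$ X_\gamma=\bigcup_{\gamma'\ge\gamma}X_{\gamma'}\subset X_\beta, $$
so \eqref{normal} remains true for these $\gamma$ with $P'_{j,\gamma}$ in place of $P_{j,\gamma}$. Therefore $(X_\gamma)$ stabilizes as well. Its intersection is then one of its members, which is non-empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
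The map $\pi$ is a composite of projections of the form $(D\times R^i)\times R\to D\times R^i$, so we may assume that $m=1$. Let $a\in D$ be in the closure of $\pi(B)$. For $\gamma\in\Gamma$, let $X_\gamma\subset R$ be the closure of the non-empty set
$$ \{y\in R:\ (x,y)\in B \text{ for some } x\in U_\gamma(a)\}. $$
This family is definable and descending, so it has a common point $b$ by Proposition~\ref{compact}. Then $B$ meets $U_\gamma(a)\times U_\gamma(b)$ for every $\gamma$. Since $B$ is closed in $D\times R$, we get $(a,b)\in B$, and hence $a\in\pi(B)$.
\end{proof}

\section{Augmenting the language of the value group}

The language of $\Gamma$ entered the proof only through Proposition~\ref{group}. The property stated there is also necessary.

\begin{proposition}\label{sharp}
Let the sort $\Gamma$ carry an arbitrary expansion of its ordered group structure. Then Theorem~\ref{main} holds for $K$ in the resulting language if and only if, for all $k$ and $\delta$, every descending family $(P_\gamma)_{\gamma\in\Gamma}$ of subsets of $[0,\delta]^k$ definable in that expansion stabilizes.
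\end{proposition}

\begin{proof}
If the condition holds, Sections~3 and~5 apply unchanged.

Conversely, suppose that such a family does not stabilize; in particular, $\Gamma\ne0$. Removing the intersection of the family from each member, we may assume that the sets $P_\gamma$ are non-empty and have empty intersection. Put
$$ B:=\{(x,y)\in K\times R^k:\ x\ne0,\ v(y)\in P_{v(x)}\}. $$
Its projection to $K$ is $K\setminus\{0\}$, which is not closed. It remains to check that $B$ is closed.

The set $W:=\{y\in R^k: v(y)\in[0,\delta]^k\}$ is closed, $v$ is locally constant on $W$, and $B\subset K\times W$. Let $(x,y)\in(K\times W)\setminus B$. If $x\ne0$, all the valuations involved are constant near $(x,y)$, so a neighborhood of this point misses $B$. If $x=0$, choose $\gamma$ with $v(y)\notin P_\gamma$. Then the neighborhood $U_\gamma(0)\times\{y': v(y')=v(y)\}$ misses $B$.
\end{proof}

For example, the theorem fails for the Hahn field $\mathbb C((t^{\mathbb Q}))$ if multiplication is added to $\Gamma=\mathbb Q$. This is witnessed by the family $P_\gamma=\{u: 0<u\le1,\ \gamma u\le1\}$.

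By contrast, the language of the residue field played no role. We end with a use of this freedom.

\begin{remark}
By coarsening the valuation, Acosta L\'opez \cite[Section~5]{AL} obtained the theorem for Henselian fields of mixed characteristic $(0,p)$. For sets definable in the language of valued fields, his reduction is immediate from the above. We may take such a field $K$ to be $\aleph_1$-saturated. Then $R':=R[1/p]$ is a proper Henselian valuation ring of $K$, of residue characteristic zero, and it induces the same topology as $R$. The ring $R$ is closed in $R'$ and is the preimage of a subring of the residue field of $R'$, which we name by a predicate. A closed definable subset of $D\times R^m$ is now a closed definable subset of $D\times(R')^m$, and Theorem~\ref{main} with Remark~\ref{rem-ac} applies to $(K,R')$.
\end{remark}

\end{document}
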